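\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}{Problem}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Deg}{Deg}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}

\title{Number of Irreducible Polynomials with Support in a Lattice Polytope over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the irreducible polynomials over $\F_q$ whose exponents lie in a lattice polytope. Hou and Mullen found an asymptotic expansion to all orders for the total degree, which is the case of a dilated standard simplex. We prove such an expansion for every lattice polytope, with constants depending only on the order and the number of variables. We also show that if $w$ parallel lines are needed to cover the lattice points, then the proportion of products of two nonmonomials is either $0$ or $q^{-w+O(\sqrt w)}$. Here the constant is absolute and $\sqrt w$ is best possible. Finally, we give an expansion to all orders for the vector degree, and we determine the order of magnitude of the number of reducible polynomials with a prescribed Newton polytope.
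\end{abstract}

\section{Introduction}

Call a finite nonempty set $S\subset\Z^k$ {\em convex} if $S=\conv(S)\cap\Z^k$. For $0\ne f\in\F_q[x_1,\dots,x_k]$, let $[f]$ be the smallest convex set containing the support of $f$, that is, the set of lattice points of its Newton polytope. Given a convex set $S\subset\N^k$, we study the following questions.

\begin{Prob}\label{Pb1}
How many irreducible polynomials $f$ satisfy $[f]\subset S$?
\end{Prob}

\begin{Prob}\label{Pb2}
How many irreducible polynomials $f$ satisfy $[f]=S$?
\end{Prob}

Two cases of Problem~\ref{Pb1} have a long history. Counting by total degree amounts to taking $S$ to be a dilated standard simplex. Carlitz \cite{Car63} showed that for $k\ge2$ almost all polynomials of large total degree are irreducible, and Bodin \cite{Bod08} found the second term. Hou and Mullen \cite[Theorem~2.2]{HM} proved that for fixed $q$, $k$, $t$,
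\begin{equation}\label{HM}
I_k(m)=\sum_{i=0}^t\alpha_iN_k(m-i)+O\bigl(q^{\binom{m-t-1+k}k}\bigr).
\end{equation}
Here $N_k(m)$ and $I_k(m)$ count all polynomials and irreducible polynomials of total degree $m$ up to scalars, and $\sum\alpha_iz^i=(\sum N_k(i)z^i)^{-1}$. Von zur Gathen, Viola and Ziegler \cite{GVZ} gave the first terms with explicit error bounds.

Counting by the vector degree $(\deg_{x_1}f,\dots,\deg_{x_k}f)$ amounts to taking $S$ to be a box. This case goes back to Carlitz \cite{Car65} and Cohen \cite{Coh}. Two-term formulas appear in \cite[Theorem~5.3]{HM} and \cite{Bod10}.

In a geometric setting, Wan \cite{Wan} studied the prime divisors of a fixed projective variety. Charles and Poonen \cite{CP} proved that almost all hypersurface sections of large degree of a fixed geometrically irreducible variety of dimension at least two are geometrically irreducible. For toric varieties this concerns the dilates of one fixed polytope. For a general polytope there is the criterion of Ostrowski, developed by Gao \cite{Gao}: if the Newton polytope of $f$ has no nontrivial decomposition as a sum of lattice polytopes, then $f$ is irreducible up to a monomial factor. We know of no earlier asymptotic formula that is uniform over all polytopes.

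Our notation is as follows. Polynomials are nonzero and are counted up to a scalar factor, and $\mu$ is their M\"obius function. For finite sets $X,A\subset\Z^k$ and $u\in\Z^k$, put
\begin{gather*}
X_A=\{z\in\Z^k:z+A\subset X\},\qquad X_u=X_{\{0,u\}}=X\cap(X-u),\\
D_X(u)=|X|-|X_u|,\qquad N(X)=\frac{q^{|X|}-1}{q-1}.
\end{gather*}
Let $\mathcal N(S)$ be the set of the $N(S)$ polynomials with support in $S$. Among them, $I(S)$ are irreducible and $R(S)$ are products of two nonmonomials.

Let $\ell(A)+1$ be the largest number of collinear points of $A$, and write $\ell(g)=\ell([g])$. Let $w(S)$ be the least number of parallel lines covering $S$. If $S$ is convex and $u$ is primitive, then $D_S(u)$ is the number of lines parallel to $u$ that meet $S$. Hence
\[
\phi(S):=\max_{u\ne0}|S_u|=|S|-w(S).
\]
For $s\ge1$ define
\[
E_s(S)=1+\sum_{u\ \text{primitive},\ S_{su}\ne\emptyset}q^{|S_{su}|}.
\]
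Finally, let $S:g=S_{[g]}\cap\N^k$. For convex $S$, the number of multiples of $g$ in $\mathcal N(S)$ is $N(S:g)$.

Our first result, Theorem~\ref{Texp}, states that for every $q$ and every convex $S\subset\N^k$,
\[
\Bigl|I(S)-\sum_{\ell(g)\le t}\mu(g)N(S:g)\Bigr|\le q^{C(k,t)}E_{t+1}(S).
\]
This contains \eqref{HM}. For $t=0$ the error term has the true order of $R(S)$, up to a bounded power of $q$ (Theorem~\ref{Tord}). We then remove the dependence on $k$: by Theorem~\ref{Tfree}, whenever $R(S)\ne0$,
\[
\frac{R(S)}{N(S)}=q^{-w(S)+O(\sqrt{w(S)})}
\]
with an absolute constant. Examples show that the square root cannot be reduced and that convexity cannot be dropped. For Problem~\ref{Pb2} we determine the number of reducible polynomials up to a factor depending only on $k$ (Theorem~\ref{Texact}). We make no attempt to optimize constants, and for the total degree we do not improve the numerical bounds of \cite{GVZ}.

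Section~2 contains the combinatorial lemmas and Section~3 treats Problem~\ref{Pb1}. In Section~4 we return to the total degree and the vector degree. Section~5 treats Problem~\ref{Pb2}. The proof of Lemma~\ref{Lfree} is postponed to Appendix~A.

We end the introduction with the three known results that we use. Write $\dim A$ for the dimension of the affine hull of $A$, $\nu(A)$ for the number of vertices of $\conv(A)$, and $A\oplus B=\conv(A+B)\cap\Z^k$. Ostrowski's theorem (see \cite{Gao}) says that $[gh]=[g]\oplus[h]$. Thus, for convex $S$, we have $[gh]\subset S$ if and only if $[h]\subset S_{[g]}$.

Ruzsa \cite{Ruz} proved that finite nonempty sets with $\dim(A+B)\ge d$ satisfy
\begin{equation}\label{Ruz}
|A+B|\ge|A|+|B|+(d-1)\min\{|A|,|B|\}-\frac{d(d+1)}2.
\end{equation}
(He assumes $\dim(A+B)=d$; a generic projection reduces to that case.) We also use the elementary bound $|A+B|\ge|A|+|B|-1$.

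Lastly, the bound of Averkov et al.\ \cite{AGPSW} on quantitative Helly numbers, in its polytopal form, shows that a convex set $A$ with $\dim A\le d$, where $d\ge1$, satisfies
\begin{equation}\label{vert}
\nu(A)\le(3d)^{5d}\,|A|^{\frac{d-1}{d+1}}.
\end{equation}

\section{Sumsets inside a convex set}

A set is {\em standard} if every coordinate has minimum $0$ on it. Each finite nonempty set has exactly one standard translate. A polynomial $f$ is standard if $[f]$ is, that is, if no variable divides $f$. If $A$ is standard and $S\subset\N^k$, then $S_A\subset\N^k$.

Fix a convex set $S$. Every nonempty set $S_A$ is again convex. We call a convex set $A$ {\em admissible} if
\[
2\le|A|\le|S_A|\qquad\text{and}\qquad\dim(A+S_A)\ge2.
\]
These sets are the candidates for the smaller factor of a reducible polynomial. We have to bound both their size and their number.

In the following lemma, (i) is the pigeonhole argument of Rabinowitz \cite{Rab}, (ii) uses an averaging device of Erd\H os and Heilbronn \cite{EH}, and (iii) is the usual estimate for additive energy. Later we repeatedly use the inclusion $A+B_u\subset(A+B)_u$ of Katz and Koester \cite{KK}.

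\begin{Lem}\label{Lel}
Let $X,Z,W\subset\Z^k$ be finite and nonempty, and let $M,T$ be positive integers.
\begin{itemize}
\item[(i)] If $|X|>M^{\dim X}$, then $X$ contains two points $z$, $z+M'v$ with $v$ primitive and $M'\ge M$. Hence $|X|\le(\ell(X)+1)^{\dim X}$ if $X$ is convex.
\item[(ii)] If $|X|\ge2T$, at most $8T$ vectors $u$ satisfy $D_X(u)\le T$. In any case, at most $8T^2$ vectors $u\in X-X$ do.
\item[(iii)] If at least $\lambda|Z||X|$ pairs in $Z\times X$ have their sum in $W$, where $\lambda>0$, then for some $v\ne0$,
\[
|Z_v|\ge\frac{\lambda^2|Z|^2}{|W|}-\frac{|Z|}{|X|}.
\]
\end{itemize}
\end{Lem}

\begin{proof}
(i) The set $X$ lies in a coset of a lattice $\Lambda\subset\Z^k$ of rank $\dim X$, and two of its points are congruent modulo $M\Lambda$.

(ii) Suppose $|X|\ge2T$. Let $U=\{u:D_X(u)\le T\}$ and $m=\lfloor|X|/(2T)\rfloor\ge|X|/(4T)$. Since $D_X(u+v)\le D_X(u)+D_X(v)$, every sum $u$ of $m$ elements of $U$ has $|X_u|\ge|X|/2$. As $\sum_u|X_u|=|X|^2$, there are at most $2|X|$ such sums. There are also at least $m(|U|-1)+1$ of them, so $|U|\le8T$. If $|X|<2T$, then $|X-X|<4T^2$.

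(iii) The number of solutions of $z+y=z'+y'$ with $z,z'\in Z$ and $y,y'\in X$ is
\[
\sum_v|Z_v||X_v|\le|Z||X|+|X|^2\max_{v\ne0}|Z_v|.
\]
By the Cauchy--Schwarz inequality it is at least $(\lambda|Z||X|)^2/|W|$.
\end{proof}

\begin{Lem}\label{Lsize}
Let $s\ge1$ and let $A$ be admissible with $\ell(A)\ge7s$. Then there are points $a,a+su\in A$, with $u$ primitive, such that
\[
|A|\le\tfrac23\bigl(|S_{su}|-|S_A|\bigr)+s+1.
\]
\end{Lem}

\begin{proof}
Let $M=\ell(A)$. After a translation, $0,u,\dots,Mu\in A$ with $u$ primitive. Put $B=S_A$, $e=|S_{su}|-|B|$ and $n=D_B(u)$. The set $B$ consists of $n$ progressions with difference $u$, lying on distinct lines. Since $B+\{0,u,\dots,(M-s)u\}\subset S_{su}$, we have
\[
e\ge(M-s)n\ge6sn.
\]
If $\dim A=1$, then $M=|A|-1$, and $n\ge2$ because $\dim(A+B)\ge2$. So $|A|\le e/2+s+1$.

Now let $\dim A\ge2$ and $B'=B_{su}$. Then $|B'|\ge|B|-sn\ge|B|-e/6$. If $B'=\emptyset$, then $|A|\le|B|\le e/6$. Otherwise $A+B'\subset S_{su}$ and \eqref{Ruz} give
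\[
|B|+e\ge|A|+|B'|+\min\{|A|,|B'|\}-3\ge|B|+2|A|-\frac e3-3.
\]
Hence $|A|\le\frac23e+\frac32$.
\end{proof}

The next lemma is the key step for fixed $k$. It says that segments dominate all other admissible sets.

\begin{Lem}\label{Lkey}
Let $s\ge1$. There is a constant $c=c(k,s)$ such that for every $q\ge2$ and every convex $S\subset\Z^k$,
\[
\sum_Aq^{|A|+|S_A|}\le c\,q^{(7s)^k}E_s(S),
\]
where $A$ runs over the standard admissible sets with $\ell(A)\ge s$.
\end{Lem}

\begin{proof}
Fix such an $A$ and let $B=S_A$. Among all translates $Y$ of all sets $S_{su}$ with $u$ primitive, choose one that maximizes
\[
F(Y)=|Y|-|B\setminus Y|.
\]
Translating $A$ and $B$ in opposite directions, we may assume $Y=S_{su}$. Put $e=|Y|-|B|$.

Whenever $a,a+su'\in A$ with $u'$ primitive, we have $B\subset S_{su'}-a$. So $F(Y)\ge|S_{su'}|\ge|B|$, and
\[
e\ge\bigl(|S_{su'}|-|B|\bigr)+|B\setminus Y|.
\]
It follows that $|B\setminus Y|\le e$ and $|Y\setminus B|\le2e$. Using Lemma~\ref{Lsize} if $\ell(A)\ge7s$, and Lemma~\ref{Lel}(i) otherwise, we also obtain
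\begin{equation}\label{sizeA}
|A|\le\tfrac23e+(7s)^k.
\end{equation}

Let $M=8e+s+1$. We claim that a translate of $A$ lies in a set $\Omega$ which depends only on $S,s,u,e$ and has at most $M^k$ elements.

{\bf Case 1.} Suppose $|Y|\le4e$. For every primitive $v$ we have $|S_{sv}|-|B|\le F(Y)\le|Y|$, so $|S_{sv}|\le8e$. Hence $\ell(S)+1\le8e+s$, and by Lemma~\ref{Lel}(i) we may take $\Omega=S$.

{\bf Case 2.} Suppose $|Y|>4e$. The set
\[
\Omega=\{z\in\Z^k:|Y\setminus(S-z)|\le2e\}
\]
is finite and contains $A$. Assume $|\Omega|>M^k$. Then $z,z+M'v\in\Omega$ for some primitive $v$ and $M'\ge M$. Let
\[
Y^*=\{y\in Y:y+z\in S,\ y+z+M'v\in S\}.
\]
Then $|Y\setminus Y^*|\le4e$, so $Y^*\ne\emptyset$. By the convexity of $S$, the set $Y'=S_{sv}-z$ contains $Y^*+\{0,v,\dots,(M-s)v\}$. Therefore
\[
|Y'|\ge|Y|-4e+M-s,\qquad|B\setminus Y'|\le|B\setminus Y|+4e.
\]
This gives $F(Y')>F(Y)$, a contradiction. The claim is proved.

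A convex set is determined by its vertices. By \eqref{vert} and \eqref{sizeA}, $\nu(A)=O((e+1)^{(k-1)/(k+1)})$, with a constant depending only on $k$ and $s$. By the claim, only $O(2^{e/6})$ standard sets $A$ lead to a given pair $(u,e)$. For each of them,
\[
|A|+|B|\le|S_{su}|-\frac e3+(7s)^k.
\]
Since $S_{su}\ne\emptyset$, summing over $u$ and $e\ge0$ completes the proof.
\end{proof}

When $k$ is not fixed we use the following substitute, which is proved in Appendix~A.

\begin{Lem}\label{Lfree}
There is an absolute constant $K$ with the following property. Let $S$ be convex and let $n\ge K\sqrt{w(S)}$ be an integer. Then at most $2^{n/6}$ standard admissible sets $A$ satisfy $|S_A|\ge\phi(S)-n$, and each of them has $|A|\le\frac23n+2$.
\end{Lem}

\section{Number of irreducible polynomials with support in a convex set}

Let $S\subset\N^k$ be convex. Two observations connect polynomials with Section~2.

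First, suppose that $gh\in\mathcal N(S)$, $\dim[gh]\ge2$, $g$ is standard and $2\le|[g]|\le|[h]|$. Then $A=[g]$ is admissible, since $[h]\subset S_A$. For a given $A$ there are at most $q^{|A|+|S_A|}$ such pairs $(g,h)$.

Second, summing over lines $L$, we have
\begin{equation}\label{lines}
\sum_{L:\,|L\cap S|>s}q^{|L\cap S|}\le q^sE_s(S).
\end{equation}
Indeed, for the lines in this sum that are parallel to a primitive $u$, the numbers $q^{|L\cap S|-s}$ are at least $2$. So their sum is at most their product $q^{|S_{su}|}$.

\subsection{Asymptotic formula for $I(S)$}

\begin{Lem}\label{Lsieve}
Let $\mathcal G$ be a set of polynomials that contains $1$ and all divisors of its members. Let $\sigma(f)=\sum_{g\mid f,\,g\in\mathcal G}\mu(g)$, and let $\chi(f)$ be $1$ if $f$ is irreducible and $0$ otherwise. Then
\[
\begin{split}
|\sigma(f)-\chi(f)|\le{}&|\{(g,h):f=gh,\ g\notin\mathcal G,\ h\notin\mathcal G\}|\\
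&+|\{(g_1,g_2,g_3)\in\mathcal G^3:f=g_1g_2g_3\}|.
\end{split}
\]
\end{Lem}

\begin{proof}
If $f\in\mathcal G$, the left side is at most $1$, and $(f,1,1)$ is counted on the right. So let $f\notin\mathcal G$. If no irreducible factor of $f$ lies in $\mathcal G$, then $\sigma(f)=1$, and either $\chi(f)=1$ or some pair is counted on the right.

Otherwise $\chi(f)=0$ and $f$ has an irreducible factor $\pi\in\mathcal G$. For squarefree $g\mid f$ prime to $\pi$, the terms of $\sigma(f)$ belonging to $g$ and $g\pi$ contribute nothing unless $g\in\mathcal G$ and $g\pi\notin\mathcal G$. In that case put $h=f/(g\pi)$. Then either $(g\pi,h)$ or $(g,\pi,h)$ is counted on the right.
\end{proof}

\begin{Thm}\label{Texp}
Let $k\ge1$ and $t\ge0$. There is a constant $C=C(k,t)$ such that for every $q$ and every convex $S\subset\N^k$,
\[
\Bigl|I(S)-\sum_{\ell(g)\le t}\mu(g)N(S:g)\Bigr|\le q^CE_{t+1}(S).
\]
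\end{Thm}

\noindent{\bf Note.} By Lemma~\ref{Lel}(i), each $g$ in the sum has at most $(t+1)^k$ terms. If $g$ is standard and $[g]$ consists of $t+2$ points on a line with primitive direction $u$, then $|S:g|=|S_{(t+1)u}|$. So the error is measured by the first omitted terms, as in \eqref{HM}.

\begin{proof}[Proof of Theorem~\ref{Texp}]
All constants depend only on $k$ and $t$. Since $q\ge2$, constant factors can be absorbed into $q^{O(1)}$. Write $E=E_{t+1}(S)$. We have $E\ge q^{\ell(S)-t}$ and $|S|\le(\ell(S)+1)^k$, so every fixed power of $|S|$ is at most $q^{O(1)}E$.

The set $\mathcal G=\{g:\ell(g)\le t\}$ is closed under taking divisors. With the notation of Lemma~\ref{Lsieve}, it suffices to show that
\[
\sum_{f\in\mathcal N(S)}|\sigma(f)-\chi(f)|\le q^{O(1)}E.
\]
Since $\ell(x_ig)=\ell(g)$, we have $\sigma(f)=0$ whenever $x_i\mid f$. Hence $f=1$ and the nonstandard $f$ together contribute at most $k+1$. From now on $f$ is standard and $f\ne1$.

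Consider the $f$ with $\dim[f]\ge2$, and apply Lemma~\ref{Lsieve}. By the first observation above and Lemma~\ref{Lkey} with $s=t+1$, the total number of pairs is at most $q^{O(1)}E$. Each member of a triple is standard, has at most $c=(t+1)^k$ terms, and has a monomial multiple in $\mathcal N(S)$. So there are at most $(q|S|)^{3c}\le q^{O(1)}E$ triples.

Now consider the $f$ supported on a line $L$, where $L\cap S=\{a,a+u,\dots,a+(n-1)u\}$ and $n\ge2$. Then $f=x^aF(x^u)$ for a univariate polynomial $F$ of degree less than $n$. The number $|\sigma(f)-\chi(f)|$ is at most the number of divisors of $f$ in $\mathcal G$. These correspond injectively to monic divisors of $F$ of degree at most $t$. For each $j$ there are at most $q^j\cdot q^{n-j}$ pairs consisting of an $F$ and a monic divisor of degree $j$. So $L$ contributes at most $(t+1)q^n$. There are at most $|S|^2$ lines with $2\le n\le t+1$, and \eqref{lines} takes care of the others.
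\end{proof}

\noindent{\bf Note.} Problem~\ref{Pb1} includes the counting of relatively prime pairs, the other problem of \cite{HM}. If $S,S'\subset\N^k$ are convex, then so is $S''=(S\times\{0\})\cup(S'\times\{1\})$. For nonzero $f,f'$, the polynomial $f+x_{k+1}f'$ is irreducible exactly when $\gcd(f,f')=1$. So $\mathcal N(S)\times\mathcal N(S')$ contains $(I(S'')-I(S)-|S'\cap\{0\}|)/(q-1)$ relatively prime pairs.

\subsection{Number of reducible polynomials}

For a primitive $u=u^+-u^-$, where $u^\pm\in\N^k$ have disjoint supports, let $g_u=x^{u^+}-x^{u^-}$. This polynomial is standard and $|[g_u]|=2$, so it is irreducible. The number of products $g_uh\in\mathcal N(S)$ with $h$ not a monomial is $N(S_u)-|S_u|$, and
\begin{equation}\label{binom}
N(S_u)-|S_u|\ge\tfrac12q^{|S_u|-1}\qquad\text{if }|S_u|\ge2.
\end{equation}
Together with Ostrowski's theorem, this shows that $R(S)\ne0$ if and only if $\phi(S)\ge2$. Moreover, a monomial can be moved from one factor to the other, so the two observations at the start of this section give
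\begin{equation}\label{Rup}
R(S)\le qE_1(S)+\sum_{A\text{ standard, admissible}}q^{|A|+|S_A|}.
\end{equation}

\begin{Thm}\label{Tord}
There is a constant $C=C(k)$ such that for every $q$ and every convex $S\subset\N^k$ with $R(S)\ne0$,
\[
q^{-C}E_1(S)\le R(S)\le q^CE_1(S).
\]
\end{Thm}

\begin{proof}
The upper bound follows from \eqref{Rup} and Lemma~\ref{Lkey}.

For $f\in\mathcal N(S)$, let $r(f)$ be the number of pairs $\pm u$ such that $f/g_u$ is a polynomial other than a monomial. By \eqref{binom},
\[
\frac1{4q}\sum_{u\text{ primitive},\ |S_u|\ge2}q^{|S_u|}\le\sum_fr(f)\le E_1(S).
\]
The sum on the left includes the term $q^{\phi(S)}$. The terms of $E_1(S)$ that it omits total at most $1+q|S|^2$, and $|S|\le(\phi(S)+1)^k$. Hence $\sum_fr(f)\ge q^{-O(1)}E_1(S)$.

If $r(f)\ge3$, then $\dim[f]\ge2$, and $f$ has $\binom{r(f)}2\ge r(f)^2/3$ factorizations $f=(g_ug_v)h$ into two nonmonomials. The total number of such factorizations is at most twice the sum in \eqref{Rup}. If $r(f)\le2$, then $r(f)^2\le2r(f)$. So $\sum_fr(f)^2\le q^{O(1)}E_1(S)$. By the Cauchy--Schwarz inequality,
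\[
R(S)\ge\frac{\bigl(\sum_fr(f)\bigr)^2}{\sum_fr(f)^2}\ge q^{-O(1)}E_1(S).\qedhere
\]
\end{proof}

\begin{Thm}\label{Tfree}
There is an absolute constant $C$ such that for all $q$ and $k$ and every convex $S\subset\N^k$ with $R(S)\ne0$,
\[
\tfrac14\,q^{-w}\le\frac{R(S)}{N(S)}\le q^{-w+C\sqrt w},\qquad w=w(S).
\]
In particular, for fixed $q$, the proportion $R(S)/N(S)$ tends to $0$ along a sequence of such sets if and only if $w(S)\to\infty$.
\end{Thm}

\begin{proof}
Write $\phi=\phi(S)$. We have $q^{\phi+w-1}\le N(S)\le2q^{\phi+w-1}$, so the lower bound follows from \eqref{binom}.

By Lemma~\ref{Lel}(ii),
\[
E_1(S)\le1+\sum_{j\ge0}8(w+j)^2q^{\phi-j}=O(w^2q^\phi).
\]
Let $n_0=\lceil K\sqrt w\,\rceil$. Every admissible $A$ has $|S_A|=\phi-j$ for some $j\ge0$. By Lemma~\ref{Lfree} with $n=n_0+j$, the sum in \eqref{Rup} is at most
\[
\sum_{j\ge0}2^{(n_0+j)/6}\,q^{\frac23(n_0+j)+2+\phi-j}\le q^{\phi+n_0+2}\sum_{j\ge0}2^{-j/6}.
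\]
Hence $R(S)\le q^{\phi+O(\sqrt w)}$, and all constants are absolute.
\end{proof}

For fixed $k$, the bound for $E_1(S)$ in this proof and Theorem~\ref{Tord} give the stronger estimate $R(S)/N(S)\le w^2q^{-w+C(k)}$.

\subsection{Sharpness of the results}

\noindent{\bf Example 1.} {\em The term $\sqrt w$ in Theorem~\ref{Tfree} is best possible.} Let $S$ be the set of exponents of total degree at most $2$. Then $\phi(S)=k+1$ and $w=\binom{k+1}2\le k^2$. At least $q^k/2$ linear polynomials are not monomials, so $R(S)\ge q^{2k}/8$. Therefore
\[
R(S)/N(S)\ge q^{-w+k}/16\ge q^{-w+\sqrt w}/16.
\]

\medskip
\noindent{\bf Example 2.} {\em In Theorem~\ref{Tord}, $E_1(S)$ cannot be replaced by its largest term.} Let $k=5$ and $S=T\cup Q\cup Q'$, where
\begin{align*}
T&=\{(a,b,0,0,0):0\le b\le n,\ 0\le a\le mb\},\\
Q&=\{(0,0,c,d,1):0\le c\le mn,\ 0\le d\le m\},\\
Q'&=\{(d,1,c,d,1):0\le c\le mn,\ 0\le d\le m\}.
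\end{align*}
A union of two convex sets lying in adjacent lattice hyperplanes is convex, so $S$ is convex. Given $m\ge1$, take $n$ so large that $|Q\cup Q'|<|T|$.

For $u=\pm(i,1,0,0,0)$ with $0\le i\le m$, we have $|T_u|=|T|-mn-1$ and $|(Q\cup Q')_u|=mn+1$, so $|S_u|=|T|$. For the other nonzero $u$ parallel to the plane of $T$ we have $S_u=T_u$. For all remaining $u$ we have $|S_u|\le|Q\cup Q'|$. Thus $E_1(S)\ge(m+1)q^{\phi(S)}$. In particular $q^wR(S)/N(S)$ is unbounded even when $q$ and $k=5$ are fixed.

\medskip
\noindent{\bf Example 3.} {\em Theorem~\ref{Tfree} fails without convexity.} Let $q=k=2$. Consider the $n\times n$ matrices $c=(c_{ij})$ over $\F_2$ with at least two ones in every column. Assign distinct primes $p_c$ to them, and let $\zeta_c$ generate the multiplicative group of $\F_{2^{p_c}}$.

In this field, $0$ is a sum of $r$ nonzero elements for every $r\ge2$. The numbers $2^{p_c}-1$ are pairwise coprime. So by the Chinese remainder theorem there are distinct $a_{ij}\in\N$ with
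\[
\sum_ic_{ij}\zeta_c^{a_{ij}}=0\qquad\text{for all $c$ and $j$}.
\]
Let $S=\{(a_{ij},j):1\le i,j\le n\}$, so that $w(S)=n$. Each polynomial $\sum c_{ij}x_1^{a_{ij}}x_2^j$ is divisible by the minimal polynomial of $\zeta_c$ in $x_1$, and the quotient is not a monomial. Hence $R(S)/N(S)\ge(1-(n+1)2^{-n})^n$, which tends to $1$.

\section{The total degree and the vector degree}

Split the variables into $r$ nonempty blocks of sizes $k_1,\dots,k_r$, and let $\Deg f\in\N^r$ list the total degrees of $f$ in the blocks. The total degree is the case $r=1$ and the vector degree is the case $r=k$. Let $N(\fm)$ and $I(\fm)$ count all polynomials and irreducible polynomials with $\Deg f=\fm$. Put
\[
b(\fm)=\prod_{i=1}^r\binom{m_i+k_i}{k_i},\qquad\alpha(\fd)=\sum_{\Deg g=\fd}\mu(g).
\]
All these functions are taken to be $0$ outside $\N^r$. By unique factorization, $\sum\alpha(\fd)z^\fd=(\sum N(\fd)z^\fd)^{-1}$. Let $\mathfrak e_1,\dots,\mathfrak e_r$ be the unit vectors.

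\begin{Cor}\label{Cdeg}
Let $t\ge0$ and $\beta=\max_ib(\fm-(t+1)\mathfrak e_i)$. Then, with $C=C(k,t)$,
\[
\Bigl|I(\fm)-\sum_{\fd\in\{0,\dots,t\}^r}\alpha(\fd)N(\fm-\fd)\Bigr|\le q^{\beta+C}.
\]
For $r=1$ this gives \eqref{HM}.
\end{Cor}

\begin{proof}
Let $S=S(\fm)$ be the set of exponents of the monomials with $\Deg\le\fm$. Then $|S|=b(\fm)$ and $S:g=S(\fm-\Deg g)$. Let $j(g)$ be the largest entry of $\Deg g$, so that $\ell(g)\le j(g)$.

If $j(g)=j>t$ and $S:g\ne\emptyset$, then $|S:g|\le\beta-(j-t-1)$. Let $c=\max\{2,(t+1)^k\}$. At most $(q(j+1)^k)^c$ polynomials with at most $c$ terms have $j(g)=j$. Hence the sum of $q^{|S:g|}$, over all $g$ with at most $c$ terms, $j(g)>t$ and $S:g\ne\emptyset$, is at most $q^{\beta+O(1)}$.

This bounds the terms with $j(g)>t$ in Theorem~\ref{Texp}. It also bounds $E_{t+1}(S)$, because $|S_{(t+1)u}|=|S:g|$ for $g=x^{(t+1)u^+}-x^{(t+1)u^-}$. So
\[
\Bigl|I(S(\fm))-\sum_{\fd\in\{0,\dots,t\}^r}\alpha(\fd)N(S(\fm-\fd))\Bigr|\le q^{\beta+O(1)}.
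\]
Now take the alternating sum over the degrees $\fm-\mathfrak i$ with $\mathfrak i\in\{0,1\}^r$.
\end{proof}

For the vector degree, the error term in Corollary~\ref{Cdeg} is governed by the largest entry of $\fm$. If the sum runs over all degrees in one variable, the error is governed by the largest of the other entries. Hou and Mullen prove such a result for $t=0$ \cite[Theorem~5.3]{HM}, and they remark without proof that their error term can be lowered. The next theorem provides the main term and a proof.

\begin{Thm}\label{Tvec}
Let $r=k\ge2$, $t\ge0$ and $\fm\in(\Z^+)^k$, with $m_1=\max_{i<k}m_i\ge3t+3$. Put $W=(m_2+1)\cdots(m_k+1)$. Then
\[
I(\fm)=\sum_{\substack{\fd\le\fm\\ d_1,\dots,d_{k-1}\le t}}\alpha(\fd)N(\fm-\fd)+O\bigl(q^{(m_1-t)W+(t+2)^2}\bigr),
\]
where the constant depends only on $k$ and $t$.
\end{Thm}

\begin{proof}
Apply Lemma~\ref{Lsieve} with $\mathcal G=\{g:\deg_{x_i}g\le t\text{ for all }i<k\}$. No triples occur, since $m_1>3t$. By symmetry between the two factors, the error is at most $2\sum q^{b(\fd)+b(\fm-\fd)}$. The sum is over the $\fd\le\fm$ such that $d_1\le m_1/2$ and $d_j>t$ for some $j<k$.

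Take the least such $j$. Put $\rho=d_j-t-1\ge0$ and $J=\{1\}\cup\{j\}$. Let $x$ and $y$ be the products over $i\in J$ of $d_i+1$ and $m_i-d_i+1$. Let $X$, $Y$, $Z$ be the products over $i\notin J$ of $d_i+1$, $m_i-d_i+1$, $m_i+1$. The exponent is $xX+yY$, and we have $X+Y\le Z+1$ and $Z\ge2$.

{\bf Case 1.} Suppose $x<y$. Then
\[
xX+yY\le yZ+x-(y-x)(X-1)\le yZ+x-\sum_{i\notin J}d_i.
\]
If $j=1$, then $y=m_1-t-\rho$ and $x=\rho+t+2$. If $j>1$, then $x\le(t+1)(\rho+t+2)$, and since $m_j\le m_1$,
\[
y\le(m_1+1)(m_j-t-\rho)\le(m_1-t)(m_j+1)-(m_1+1)\rho.
\]
In both cases $yZ+x\le(m_1-t)W-\rho+(t+1)(t+2)$. Summing geometric series in $\rho$ and in the $d_i$ with $i\notin J$ gives the required bound.

{\bf Case 2.} Suppose $x\ge y$, so that the exponent is at most $x(Z+1)$. If $j=1$, then $d_1=m_1/2$, $\rho\ge1$ and $Z=W$. Hence
\[
x(Z+1)=(m_1-t)W-\rho(W-1)+t+2\le(m_1-t-1)W+t+3.
\]
If $j>1$, then $x(Z+1)\le2(t+1)W\le(m_1-t-1)W$. This case comprises at most $(t+2)W$ terms, and $Wq^{-W}\le1$.
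\end{proof}

\section{Corresponding results for a prescribed Newton polytope}

We turn to Problem~\ref{Pb2}. After removing a common monomial factor, we may prescribe $[f]=P$ with $P$ standard and convex. The number of such $f$ is
\begin{equation}\label{Nstar}
N^*(P)=q^{|P|-1}(1-q^{-1})^{\nu(P)-1}.
\end{equation}
Let $R^*(P)$ be the number of reducible ones.

A {\em decomposition} of $P$ is an ordered pair $(A,B)$ of standard convex sets with $P=A\oplus B$ and $|A|,|B|\ge2$. By the cancellation law for polytopes, $B=P_A$. If $P$ has no decomposition, then $R^*(P)=0$. Otherwise let
\[
\delta(P)=\min_{(A,B)}\bigl(|P|+1-|A|-|B|\bigr).
\]
In this section all constants depend only on $k$, and
\[
\theta=\frac{k-1}{k+1},\qquad\eta=\frac{1-\theta}{2k+1}.
\]
For small $q$ the second factor in \eqref{Nstar} matters, so we first compare numbers of vertices.

\begin{Lem}\label{Lvert}
Let $(A,B)$ be a decomposition of $P$ and let $D=|P|-|B|$. Then $0\le\nu(P)-\nu(B)=O(D^{1-\eta})$.
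\end{Lem}

\begin{proof}
Note that $D_P(a'-a)\le D$ for all $a,a'\in A$. Each vertex $p$ of $P$ is uniquely a sum $a(p)+b(p)$ of vertices of $A$ and $B$, and each vertex of $B$ occurs as some $b(p)$. So $\nu(P)\ge\nu(B)$.

Let $m=\lceil D^\eta\rceil$, and divide the vertices of $P$ into classes modulo $2\Z^k$. Call a class $V$ {\em rich} if $a(p)$ takes more than $(2m)^k$ values on it.

If $V$ is rich, there are $p_1,p_2\in V$ and $0\ne u\in\Z^k$ with $a(p_2)-a(p_1)=2mu$. Then $p_1+2mu=a(p_2)+b(p_1)\in P$. So for every $p\in V$,
\[
\tfrac12(p+p_1)+\{0,u,\dots,mu\}\subset P.
\]
The line carrying this progression contains at least $m$ points of $P\setminus P_{mu}$, and at most two vertices $p$ give the same line. Also $D_P(mu)\le D$, because $a(p_1)+mu\in A$. Hence $|V|\le2D/m$.

On the other classes, $a(p)$ lies in a set $A_0$ of at most $(4m)^k$ points. So these classes contain at most $\nu(B)+\sum|B(a,a')|$ vertices. Here the sum is over distinct $a,a'\in A_0$, and $B(a,a')$ is the set of $b\in B$ for which both $a+b$ and $a'+b$ are vertices of $P$.

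Let $b\in B(a,a')$. Choose linear forms $\lambda,\lambda'$ whose maxima on $P$ are attained only at $a+b$ and $a'+b$, respectively. On $B$ both attain their maxima only at $b$, and $\lambda(a'-a)<0<\lambda'(a'-a)$. So some positive combination of them vanishes at $a'-a$. It follows that the projection $\pi$ along $a'-a$ maps $B(a,a')$ injectively to vertices of $\pi(\conv B)$.

If a line parallel to $a'-a$ contains a lattice point and meets $\conv B$, then its translate by $a$ meets $P$. Thus $\pi(\conv B)$ contains at most $D_P(a'-a)\le D$ points of the lattice $\pi(\Z^k)$. By \eqref{vert}, $|B(a,a')|=O(D^\theta)$. Altogether,
\[
\nu(P)-\nu(B)=O(D/m+m^{2k}D^\theta)=O(D^{1-\eta}).\qedhere
\]
\end{proof}

\begin{Thm}\label{Texact}
Let $P\subset\N^k$ be a standard convex set with $\dim P\ge2$ that has a decomposition. Let $\delta=\delta(P)$, and let $Z(P)=\sum N^*(A)N^*(B)$, summed over all decompositions. Then $\delta\ge1$,
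\[
c\,Z(P)\le R^*(P)\le Z(P),\qquad\text{and}\qquad\frac{R^*(P)}{N^*(P)}=q^{-\delta}\exp\bigl(O(\delta^{1-\eta})\bigr).
\]
The constant $c>0$ and the implied constant depend only on $k$.
\end{Thm}

\begin{proof}
Let $(A,B)$ be a decomposition with $|A|\le|B|$. Put $D=|P|-|B|$ and $j=D+1-|A|$. By \eqref{Ruz}, $D\ge2|A|-3$, so $|A|\le j+2$ and $D\le2j+1$. Since $D\ge w(P)\ge2$, we have $j\ge1$. By \eqref{Nstar}, \eqref{vert} and Lemma~\ref{Lvert},
\[
\frac{N^*(A)N^*(B)}{N^*(P)}=q^{-j}(1-q^{-1})^{\nu(A)+\nu(B)-\nu(P)-1}=q^{-j}\exp\bigl(O(j^{1-\eta})\bigr).
\]
Each of the sets $P$ and $\{u:D_P(u)\le2j+1\}$ contains a translate of $A$. By Lemma~\ref{Lel}(ii), one of them has $O(j)$ elements. As $\nu(A)=O(j^\theta)$ and $\theta<1-\eta$, at most $\exp(O(j^{1-\eta}))$ decompositions have a given $j$. Sum over $j\ge\delta$, using $j^{1-\eta}\le\delta^{1-\eta}+(j-\delta)^{1-\eta}$. This gives
\begin{equation}\label{ZP}
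Z(P)=N^*(P)\,q^{-\delta}\exp\bigl(O(\delta^{1-\eta})\bigr)=O(N^*(P)).
\end{equation}

It remains to compare $R^*(P)$ with $Z(P)$. Let $\tau(f)$ be the number of divisors of $f$. Then $Z(P)=\sum_{[f]=P}(\tau(f)-2)$, so $R^*(P)\le Z(P)$.

By \eqref{ZP}, there is a constant $\tau_0\ge2$ such that, for every standard convex $A$ with $\dim A\ge2$, at least half of the $g$ with $[g]=A$ have $\tau(g)\le\tau_0$. This is also true if $|A|=2$. Call a decomposition {\em good} if both summands are of one of these two kinds. For a good decomposition, at least a quarter of the pairs $(g,h)$ have $\tau(gh)\le\tau_0^2$. Each reducible $f$ comes from at most $\tau_0^2$ such pairs in total. So the good decompositions contribute at most $4\tau_0^2R^*(P)$ to $Z(P)$.

In any other decomposition, one summand is the standard translate $A_m$ of $\{0,u,\dots,mu\}$, where $u$ is primitive and $m\ge2$. Fix $u$ and let $M\ge2$ be the largest $m$ that occurs. Then $P=A_m\oplus B_m$ for $1\le m\le M$, with $B_m=B_M\oplus A_{M-m}$. Since $\dim B_1=\dim P$, the decomposition $(A_1,B_1)$ is good.

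Let $n=D_P(u)\ge2$. Each of the $n$ lines parallel to $u$ that meet $P$ contains at least $M$ points of $P$, so $|B_m|=|P|-mn$. For $m<M$ we have $\nu(B_m)=\nu(P)$, because the normal fans agree. Also $\nu(B_M)\ge\nu(P)-n$, because adding a segment parallel to $u$ increases the number of vertices on each such line by at most one.

By \eqref{Nstar}, passing from $m$ to $m+1$ therefore multiplies $N^*(A_m)N^*(B_m)$ by $q^{1-n}\le\frac12$ if $m+1<M$, and by at most $q(q-1)^{-n}\le2$ if $m+1=M$. So these terms total $O(N^*(A_1)N^*(B_1))$. Summing over $u$, we conclude that $Z(P)=O(R^*(P))$.
\end{proof}

\section*{Appendix}
\appendix

\section{Proof of Lemma~\ref{Lfree}}

As in the container method for sumsets \cite{Cam}, we place the sets to be counted inside a few small sets. Here these sets can be written down directly.

Write $w=w(S)$ and $\phi=\phi(S)$. Fix $0<\epsilon<\frac12$ with $(300/\epsilon)^\epsilon\le2^{1/7}$. Then a set of at most $100n$ elements has at most $2^{n/7}$ subsets of size at most $\epsilon n$. We take $K$ large in terms of $\epsilon$ and put $\kappa=101/K$. Since $n\ge K\sqrt w$ and $w\ge1$, we have
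\[
n\ge K\qquad\text{and}\qquad w+100n\le\kappa n^2\le n^2.
\]

Let $A$ be admissible, let $B=S_A$, and suppose $|B|\ge\phi-n$. We first prove two claims.
\begin{itemize}
\item[(a)] A translate of $A$ lies in one of at most $8n^4$ sets, which depend only on $S$ and $n$ and have at most $100n$ elements each.
\item[(b)] If $|A|>\epsilon n$, then $|B_v|\ge\max\{\phi-100n,\ \epsilon^2n/200\}$ for some $v\ne0$.
\end{itemize}

{\bf Case 1.} Suppose $\phi\le100n$. Then $|S|\le\kappa n^2$. For distinct $b,b'\in B$ we have $A+b\subset S_{b'-b}$. So (a) holds with the sets $S_u$, where $0\ne u\in S-S$.

For (b), note that $\epsilon n<|A|\le|B|\le100n$. Lemma~\ref{Lel}(iii), applied to $A+B\subset S$, gives $u\ne0$ with $|A_u|\ge\epsilon^2/\kappa-1$. Applied to $B+A_u\subset S_u$, it gives $v\ne0$ with
\[
|B_v|\ge\frac{\epsilon^2n}{100}-\frac{100n}{|A_u|}\ge\frac{\epsilon^2n}{200}.
\]

{\bf Case 2.} Suppose $\phi>100n$. Translate $A$ so that it contains $0$ and some $u\ne0$. Put $Y=S_u$. Then $B\subset Y$, $|Y|\ge\phi-n$ and $|Y\setminus B|\le n$. So $A$ lies in the finite set
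\[
\Omega=\{z\in\Z^k:|Y\setminus(S-z)|\le n\}.
\]
Since $u\in S-S$ and $D_S(u)\le w+n\le n^2$, Lemma~\ref{Lel}(ii) leaves at most $8n^4$ choices for $u$, and hence for $\Omega$.

{\bf Case 2.1.} Suppose $|\Omega_v|\le1$ for all $v\ne0$. For $z,z'\in\Omega$ we have $|S_{z'-z}|\ge|Y|-2n$, so $D_S(z'-z)\le w+3n$. If $|S|\ge2(w+3n)$, then Lemma~\ref{Lel}(ii) gives
\[
|\Omega|(|\Omega|-1)\le8(w+3n)\le8\kappa n^2.
\]
Otherwise $|S|\le2\kappa n^2$, and Lemma~\ref{Lel}(iii) with $(Z,X,W)=(\Omega,Y,S)$ and $\lambda=\frac12$ gives
\[
|\Omega|^2\le8\kappa n^2\bigl(1+|\Omega|/n\bigr).
\]
Either way $|\Omega|\le\epsilon n$ when $K$ is large. So (a) holds and (b) is vacuous.

{\bf Case 2.2.} Suppose $z,z+v\in\Omega_{v'}$ for some $v,v'\ne0$. The set
\[
Y^*=\{y\in Y:y+z+\{0,v,v',v+v'\}\subset S\}
\]
has at least $\phi-5n$ elements. Both $Y^*+z$ and $Y^*+z+v$ lie in $S_{v'}$, which has at most $\phi$ elements. Hence
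\[
|Y_v|\ge|Y^*_v|\ge\phi-10n.
\]
It follows that $|B_v|\ge\phi-12n>88n$, which proves (b).

Now let $z'\in\Omega$. All but at most $2n$ points $y\in Y_v$ satisfy $y+z'\in S_v$. Moreover $Y_v\subset S_v$ and $|S_v\setminus Y_v|\le10n$. So $D_{Y_v}(z')\le12n$. Since $|Y_v|\ge24n$, Lemma~\ref{Lel}(ii) gives $|\Omega|\le96n$. This proves (a).

\medskip
Next we show that
\begin{equation}\label{last}
|A|\le\tfrac23n+2\qquad\text{and}\qquad\nu(A)\le\epsilon n.
\end{equation}
This is clear if $|A|\le\epsilon n$. Otherwise take $v$ as in (b). Since $A+B_v\subset S_v$, we have
\[
|A+B_v|\le\phi\le|B_v|+100n.
\]
Let $d=1+\lceil40000/\epsilon^2\rceil$. If $\dim A\ge d$, then \eqref{Ruz} gives $100n\ge200n-d(d+1)/2$, which is false for large $K$. So $\dim A<d$. For large $K$ we have $|A|>\epsilon K>7^d$, and thus $\ell(A)\ge7$ by Lemma~\ref{Lel}(i). Lemma~\ref{Lsize} with $s=1$ now gives the first inequality in \eqref{last}. The second follows from \eqref{vert}, again because $n\ge K$ is large.

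A convex set is determined by its vertices. So by (a) and \eqref{last}, the number of standard sets $A$ is at most $8n^4\cdot2^{n/7}\le2^{n/6}$. \qed

\end{document}
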